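# Borrowed Identities at Every Distance: The Exact Qubit Footprint of Distillation Factories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magic-state factory can measure and reuse its check qubits, so its footprint is the number of qubits active at once. We determine how large this footprint must be for the distance to grow without bound. Let the output be a diagonal gate at level $l$ of the Clifford hierarchy that acts essentially on $k$ qubits. Closed-form borrowed identities distill it at every distance on $k+2l-1$ active qubits. With one qubit fewer, every factory built from parity rotations has distance below $4^{2l-1}$, however many inputs it consumes. Thus six, seven and eight qubits are necessary and sufficient for $T$, CS and CCZ outputs. For a single output we also find the minimum footprint up to distance five at every level, and show that without reuse the minimum qubit count at distance $d$ is $\Theta(ld)$.

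---

Fault-tolerant architectures commonly obtain non-Clifford gates from magic states, which are purified by distillation [1,2]. A factory can be written as a sequence of noisy parity rotations on qubits prepared in $|+\rangle$, followed by $X$ measurements on the check qubits [3,4]. Its distance $d$ is the order to which it suppresses input errors. Each of its qubits is a logical qubit of an underlying code, so the qubit count largely sets the area it occupies.

Singh, Gidney and Jones organized these circuits as *borrowed identities*, with conditions that hold uniformly in the level $l$ [5]. Their search is parametrized by the qubit count. It reaches distance two for several outputs and distance three for one, and they ask for a level-uniform treatment of multi-output factories at higher distance. Later classifications and searches produced many such factories at $l=3$ [6,7].

Xu *et al.* reduced the footprint by reusing check qubits [8]; see also Ref. [9]. Jacinto *et al.* used this to run the 15-to-1 and 49-to-1 protocols on four and five qubits [10]. They also showed with a SAT solver that, without reuse, a distance-four $T$ factory needs at least eight qubits. Closest to our work, Barizien combined reuse with code doubling [11] to obtain single-output factories of arbitrary distance on a fixed number of qubits at each level, and discussed several outputs as a possible extension [12]. We know of no earlier lower bound showing that any such footprint is optimal.

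In this Letter we find the optimal footprint for every output and every level. The main ingredient is a lower bound that holds for circuits of any length and needs no symmetry assumption. A construction for arbitrary outputs matches it. We claim no novelty for the single-output upper bounds, which belong to Refs. [10–12]; we include their short derivations to make the comparisons self-contained.

***Framework—*** Fix $l\ge2$ and $\theta=\pi/2^l$. The parity rotation with nonzero *label* $x\in\mathbb F_2^n$ multiplies $|u\rangle$ by $e^{\pm2i\theta(x\cdot u)}$, where $x\cdot u\in\{0,1\}$. A fault on it applies $Z_x$. Every diagonal level-$l$ gate is a product of such rotations, up to a global phase [13].

**Definition 1 (Factory with reuse).** A factory for a $k$-qubit diagonal gate $U$ is a sequence of the following operations:

- preparation of a qubit in $|+\rangle$;
- a noisy parity rotation on the active qubits;
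- a perfect CNOT, or a perfect diagonal gate of level below $l$;
- an $X$ measurement that removes a qubit whose fault-free state is $|+\rangle$, with rejection on outcome $-1$.

The fault-free circuit ends with $k$ qubits in $U|+\rangle^{\otimes k}$. We write $w$ for the largest number of simultaneously active qubits (the *width*), $n$ for the number of preparations, and $N$ for the number of noisy rotations.

This includes the ordinary and extended borrowed-identity factories of Ref. [5], with any gate order and any reuse schedule. It excludes Hadamard-assisted catalytic circuits.

Assign one bit of $u\in\mathbb F_2^n$ to each preparation. Every qubit then holds a parity of $u$, and the rotations have labels $x_1,\dots,x_N\in\mathbb F_2^n$ in time order. Let $O$ be the span of the parities held by the outputs. A set of faults is undetected exactly when its labels sum to a vector in $O$, and it corrupts the output when that vector is nonzero.

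Define $\|v\|$ as the least number of labels whose sum is $v$, or $\infty$ if no such set exists. This norm obeys the triangle inequality, and the distance is

$$d=\min_{0\ne v\in O}\|v\|.$$

After $\tau$ rotations, the level-$l$ content of the state is recorded by its signature tensor [14,15],

$$\Lambda_\tau(h_1,\dots,h_l)=\sum_{\rho\le\tau}h_1(x_\rho)\cdots h_l(x_\rho)\pmod 2, \tag{1}$$

where the $h_i$ are linear functionals on $\mathbb F_2^n$. The *support* of a symmetric multilinear form is the span of the vectors obtained by filling all its arguments but one. The form depends only on the restrictions of its arguments to the support. Write $A_\tau$ for the support of $\Lambda_\tau$.

**Lemma 1 (Width bounds the support).** In a factory of width at most $w$, we have $A_N\subseteq O$ and

$$\dim\big(A_\tau+\langle x_{\tau+1}\rangle\big)\le w\qquad(0\le\tau<N). \tag{2}$$

The proof is in App. A. We call $U$ *essential* if $A_N=O$. This is a property of $U$ alone. It excludes outputs padded with qubits that carry only lower-level gates, and it holds for $T$, CS, CCZ and their tensor products.

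**Theorem 1 (Exact footprint).** Let $U$ be an essential level-$l$ diagonal gate on $k$ qubits, written as a product of $m$ parity rotations.

(a) For every $d\ge2$ there is a factory for $U$ with distance at least $d$, width at most $k+2l-1$, and $N\le4m(2d)^l$. It needs no lower-level corrections.

(b) Every factory for $U$ of width $w\le k+2l-2$ has distance $d<4^{\,w-k+1}$.

The threshold depends on the output only through $k$ and $l$:

| Input | Output | Qubits necessary and sufficient for unbounded distance |
|---|---|---|
| $T$ | $T$ | 6 |
| $T$ | CS | 7 |
| $T$ | CCZ | 8 |
| $T$ | $T^{\otimes k}$ | $k+5$ |
| $\sqrt T$ | $\sqrt T$ | 8 |
| $\sqrt T$ | CCCZ | 11 |

***Circuits of every distance—*** Represent a list of signed rotations by an element $\mu=\sum_xc_x[x]$ of the group ring $\mathbb Z[\mathbb F_2^n]$. Here $[x][x']=[x+x']$, and $1=[0]$ is the trivial rotation. The list applies the phase $\theta(\hat\mu(0)-\hat\mu(u))$, where $\hat\mu(u)=\sum_xc_x(-1)^{x\cdot u}$.

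Let $I$ be the ideal generated by the elements $1-[e]$. If $\mu\in I^{l+1}$, then $\hat\mu$ is divisible by $2^{l+1}$ everywhere, so $\mu$ is an exact identity. We write $\equiv$ for congruence modulo $I^{l+1}$.

Let $P=\pm\prod_{i=1}^j(1-[e_i])$ with $0\le j\le l$, where $v$ and the $e_i$ are parities of active qubits. The following routine implements $[v]P$ by carrying $P$ from the origin to $v$ in $d$ steps.

**Apply$(v,P)$:**

1. Execute the rotations in the expansion of $P$. If $j=l$ or $v=0$, stop.
2. Set $v_0=0$ and $v_d=v$. Let $v_1,\dots,v_{d-1}$ denote new qubits, and put $f_i=v_{i-1}+v_i$.
3. For $i=1,\dots,d$: prepare $v_i$ if $i<d$, call Apply$\big(v_{i-1},-P(1-[f_i])\big)$, and measure $v_{i-1}$ if $i>1$.

**Lemma 2 (Transport).** The routine implements $[v]P$ exactly, with at most $2(l-j)$ additional active qubits. If fewer than $d$ of its rotations are faulty and all its measurements pass, the resulting error lies in $\langle e_1,\dots,e_j\rangle$.

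The proof is in App. B. Calling the routine once for each rotation in $U$ would give width $k+2l$. To save a qubit, we transport the last output qubit $z$ as a whole.

Write $U$ as $\mu_0+[z]\mu_1$, where $\mu_0$ and $\mu_1$ involve only the other $k-1$ outputs. First implement $\mu_0+\mu_1$ on those outputs, one call with $j=0$ per term. This uses at most $k-1+2l$ qubits.

Next take a path $v_0=0,v_1,\dots,v_d=z$ of new qubits, with $f_i=v_{i-1}+v_i$. At step $i$, prepare $v_i$. For each term $\pm[p]$ of $\mu_1$, call Apply$\big(p+v_{i-1},\mp(1-[f_i])\big)$. The accumulated gate is then $\mu_0+[v_i]\mu_1$, so $v_{i-1}$ can be measured when $i>1$. This stage uses at most $(k-1)+2+2(l-1)=k+2l-1$ qubits and ends with $U$.

Appendix B checks the distance and the gate count, completing part (a). Appending the rotations of $U^{-1}$ gives a borrowed identity, from which the factory is recovered by deleting the output-only gates.

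***Circuits on fewer qubits—*** Each label has norm at most one, whereas every nonzero output vector has norm at least $d$. The support $A_\tau$ must therefore drift from short vectors to long ones.

The count $k+2l-1$ arises as follows. Sustained drift needs $l$ short directions. Moreover, a component of $\Lambda_\tau$ with $j+1$ long factors can be moved only by delivering a component with $j$ long factors, which must travel along a long direction of its own. Descending from $l$ long factors to one adds $l-1$ directions to the $k$ outputs. We now make this precise.

The *diameter* of a subspace is the largest norm of its elements, and it is subadditive under sums of subspaces. Count the long directions of a subspace $A$ at scale $K$ by

$$f_K(A)=\min\{\dim A/C:\ C\subseteq A,\ \operatorname{diam}C\le K\}.$$

For a symmetric $l$-linear form $\Delta$, let $\nu_j(\Delta)$ be the least diameter of a subspace $C$ such that $\Delta$ vanishes whenever $j$ of its arguments annihilate $C$. Each $\nu_j$ is subadditive, and $\nu_1\ge\dots\ge\nu_l$. One rotation changes $\Lambda_\tau$ by a form with $\nu_1\le1$.

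**Definition 2 (Rigidity).** A factory satisfies $H(\sigma,j,K)$ if

$$\nu_j(\Lambda_b-\Lambda_a)\le K$$

for every time interval $[a,b]$ throughout which $f_K(A_\tau)\ge\sigma$.

**Lemma 3 (Rigidity step).** Suppose a factory of width at most $w$ satisfies $H(\sigma+1,j,K)$, with $\sigma\ge1$, $K\ge1$ and $1\le j<l$. Then:

(a) it satisfies $H(\sigma,j+1,4K+2)$;

(b) if $j=1$ and $w-\sigma\le l-1$, it also satisfies $H(\sigma,1,4K+2)$.

The proof is in App. C. The bound does not grow with the length of the interval, because the proof identifies an exactly conserved part of the tensor.

*Proof of Theorem 1(b).* Property $H(w,1,1)$ always holds. Indeed, if $f_1(A_a)\ge w$ and $a<b$, then $\dim A_a=w$. Equation (2) puts $x_{a+1}$ in $A_a$, which gives $f_1(A_a)\le w-1$, a contradiction.

Now lower $\sigma$ from $w$ to $k$, one unit at a time. Use Lemma 3(b) for the first $l-1$ steps and Lemma 3(a) for any remaining steps. There are $w-k\le2l-2$ steps, so the index $j$ never exceeds $l$. Since $\nu_l\le\nu_j$, we obtain $H(k,l,K)$ with

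$$K=\frac{5\cdot4^{\,w-k}-2}{3}.$$

Suppose $d>2K+1$. Then $f_K(A_N)=k$. Let $[a,N]$ be the longest final interval on which $f_K(A_\tau)\ge k$. Since $A_0=0$, we have $a\ge1$, and some $C\subseteq A_{a-1}$ has diameter at most $K$ and codimension at most $k-1$.

Rigidity gives $\nu_l(\Lambda_N-\Lambda_{a-1})\le K+1$. Let $C'$ be a subspace witnessing this bound, and put $D=C+C'$. The two forms agree on the space $D^\perp$ of functionals annihilating $D$.

Because $\operatorname{diam}D\le2K+1<d$, we have $D\cap O=0$. Hence $D^\perp$ restricts onto all functionals on $O$, and the restriction of $\Lambda_N$ to $D^\perp$ has a $k$-dimensional support. The restriction of $\Lambda_{a-1}$ factors through the dual of $A_{a-1}/C$, so its support has dimension at most $k-1$. This is a contradiction. Therefore $d\le2K+1<4^{\,w-k+1}$. ∎

***Single-output circuits—*** When the output is one level-$l$ rotation, direct arguments give sharper results at finite distance.

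**Theorem 2 (Small distances).** The minimum width of a single-output factory of distance at least $d$ is $l+1$ for $d=2,3$, and $l+2$ for $d=4,5$.

The proof is in App. D. In particular, the four-qubit 15-to-1 and five-qubit 49-to-1 circuits of Ref. [10] have optimal width among all factories of their distances.

**Theorem 3 (Total qubit count).** For $d\ge2$, the least $n$ for a single-output factory of distance at least $d$ satisfies

$$(l+1)\lfloor d/2\rfloor\le n\le l(d-1)+1 .$$

The proof is in App. E. At $l=3$ and $d=4$, the lower bound recovers the eight-qubit SAT result of Ref. [10] analytically. It extends that result to every level and distance, and is always within a factor of two of the upper bound.

***Discussion—*** Without reuse, a single-output factory needs $\Theta(ld)$ qubits. With reuse, the minimum footprint of any essential output saturates at exactly $k+2l-1$. The saturating circuits are closed-form borrowed identities with the same structure at every level. They provide the level-uniform, multi-output, higher-distance factories sought in Ref. [5], although we have not minimized their input count.

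Two limitations should be kept in mind. The results concern distance, which describes the limit of weak input noise; they do not give a threshold at fixed noise. The lower bounds also apply only to Definition 1, so Hadamard-assisted protocols may use fewer qubits.

The largest distance below the saturation width remains open. For $T$ states on five qubits, our bounds place it between $5$ and $853$, and we expect the true value to be near the lower end. The factor of two in Theorem 3 is also open.

## Appendix A: Proof of Lemma 1 (Width bounds the support)

Prepare all $n$ qubits at the start and defer all measurements to the end. At any moment, the fault-free state is proportional to $\sum_ue^{i\phi(u)}|Lu\rangle$ for an invertible linear map $L$. Every inactive qubit is in $|+\rangle$. Hence $\phi$, modulo $2\pi$, depends only on the parities held by the active qubits. Let $W$ be their span, so $\dim W\le w$.

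Write $\partial_h\phi(u)=\phi(u+h)-\phi(u)$, and identify $h$ with the functional $x\mapsto h\cdot x$. A rotation contributes $\pm\theta(1-(-1)^{x\cdot u})$ to $\phi$. Its difference along $h_1,\dots,h_l$ is $\pi h_1(x)\cdots h_l(x)$ modulo $2\pi$. The $l$-th differences of a lower-level diagonal gate vanish [13]. Thus, after $\tau$ rotations,

$$\partial_{h_1}\cdots\partial_{h_l}\phi=\pi\Lambda_\tau(h_1,\dots,h_l)\pmod{2\pi}.$$

If $h_1$ annihilates $W$, the left side vanishes. Therefore $A_\tau\subseteq W$. Just before the next rotation, $W$ also contains $x_{\tau+1}$, which proves Eq. (2). At the end of the circuit, $W=O$. ∎

## Appendix B: Proof of Lemma 2 and Theorem 1(a)

We use downward induction on $j$, and put $V=\langle e_1,\dots,e_j\rangle$. If $j=l$ or $v=0$, then $[v]P\equiv P$ and all executed labels lie in $V$, so the claims hold.

*Action and width.* Otherwise, the $i$-th recursive call implements

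$$-[v_{i-1}]P(1-[f_i])=([v_i]-[v_{i-1}])P.$$

The accumulated gate after that call is $[v_i]P$. It does not involve the new qubit $v_{i-1}$, which is therefore back in $|+\rangle$. At most two path qubits are active at once, and the recursive call adds at most $2(l-j-1)$.

*Faults.* Suppose fewer than $d$ faults pass all measurements. The qubits prepared inside a recursive call are touched only by that call. By induction, the faults in call $i$ therefore sum to a vector in $V+\langle f_i\rangle$. Faults in step 1 lie in $V$.

The total error thus lies in $V+\sum_{i\in J}f_i$, where every call indexed by $J$ contains a fault. In particular, $|J|<d$. Passing the measurements on $v_1,\dots,v_{d-1}$ requires $J$ to be empty or to contain all $d$ indices. Hence $J$ is empty and the error lies in $V$. This proves Lemma 2.

*The full factory.* Again suppose fewer than $d$ faults pass all measurements. Each first-stage call has $V=0$ and leaves no error. The calls in step $i$ of the second stage together leave an error in $\langle f_i\rangle$. The same path argument shows that the total error is zero.

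*Gate count.* Let $G_j$ be the largest number of rotations in a call with $j$ factors. Then $G_l\le2^l$ and $G_j\le2^j+dG_{j+1}$. Both $G_0$ and $dG_1$ are at most $\sum_{i=0}^l(2d)^i\le2(2d)^l$. The factory uses at most $mG_0+mdG_1\le4m(2d)^l$ rotations. ∎

## Appendix C: Proof of Lemma 3 (Rigidity step)

Fix an interval $[a,b]$ on which $f_{4K+2}(A_\tau)\ge\sigma$. Call a time $\tau$ in it *calm* if $f_K(A_\tau)\le\sigma$. If no time is calm, $H(\sigma+1,j,K)$ gives both conclusions. Otherwise let $\tau_-$ and $\tau_+$ be the first and last calm times.

The hypothesis applies to every run of non-calm times. Adding the rotations at the ends of these runs gives

$$\nu_j(\Lambda_{\tau_-}-\Lambda_a)\le K+1,\qquad \nu_j(\Lambda_b-\Lambda_{\tau_+})\le K+1, \tag{C1}$$

and, for consecutive calm times $\tau<\tau'$,

$$\nu_j(\Lambda_{\tau'}-\Lambda_\tau)\le K+2. \tag{C2}$$

*A gap at calm times.* At a calm time, choose $C_\tau\subseteq A_\tau$ with diameter at most $K$ and codimension at most $\sigma$. Its codimension is exactly $\sigma$, since $f_{4K+2}(A_\tau)\ge\sigma$. Adjoining another vector of norm at most $3K+2$ would violate the same inequality. Hence

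$$C_\tau=\{v\in A_\tau:\|v\|\le3K+2\}. \tag{C3}$$

*A conserved subspace.* Define

$$S_\tau=\operatorname{span}\{\Lambda_\tau(\varphi_1,\dots,\varphi_j,h_{j+1},\dots,h_{l-1},\cdot)\}\subseteq A_\tau,$$

where the $\varphi_i$ annihilate $C_\tau$ and the $h_i$ are arbitrary.

For consecutive calm times, let $D$ be the sum of $C_\tau$, $C_{\tau'}$ and a subspace witnessing Eq. (C2). Its diameter is at most $3K+2$. By Eq. (C3),

$$D\cap A_\tau=C_\tau,\qquad D\cap A_{\tau'}=C_{\tau'}.$$

A functional annihilating $C_\tau$ therefore agrees on $A_\tau$ with one annihilating $D$, and likewise at $\tau'$. So both $S_\tau$ and $S_{\tau'}$ can be defined using functionals that annihilate $D$. The two forms agree whenever $j$ arguments annihilate $D$, and hence $S_\tau=S_{\tau'}$.

Call this common subspace $S$. By Eq. (C3), the subspace $S^0=S\cap C_\tau$ is also the same at all calm times.

*A conserved form.* Suppose that, for some $q$ with $j\le q\le l$, the following holds at every calm time:

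> $(*)$ For $\varphi_1,\dots,\varphi_q$ annihilating $C_\tau$, the form $\Lambda_\tau(\varphi_1,\dots,\varphi_q,\cdot,\dots,\cdot)$ depends only on the restrictions $\varphi_i|_S$.

Every functional on $S/S^0$ extends to one annihilating $C_\tau$. Thus $(*)$ defines a form $\Psi_\tau$ whose first $q$ arguments are functionals on $S/S^0$.

For consecutive calm times we have $D\cap S=S^0$, so the extensions can be chosen to annihilate $D$. Since $q\ge j$, it follows that $\Psi_\tau=\Psi_{\tau'}$. Therefore $\Psi_{\tau_-}=\Psi_{\tau_+}$.

In particular, $\Lambda_{\tau_-}$ and $\Lambda_{\tau_+}$ agree whenever $q$ arguments annihilate $C_{\tau_-}+C_{\tau_+}$. That subspace has diameter at most $2K$. Together with Eq. (C1), this gives

$$\nu_q(\Lambda_b-\Lambda_a)\le4K+2. \tag{C4}$$

*Part (a).* Take $q=j+1$. By symmetry, a value $\Lambda_\tau(\varphi_1,\dots,\varphi_{j+1},h_{j+2},\dots,h_l)$ equals any chosen $\varphi_i$ applied to a vector of $S$. It therefore depends on each $\varphi_i$ only through $\varphi_i|_S$. So $(*)$ holds, and Eq. (C4) proves (a).

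*Part (b).* Now $j=1$ and $\dim C_\tau\le w-\sigma\le l-1$. If $\dim S/S^0=\sigma$, then $A_\tau=S+C_\tau$ at every calm time. Property $(*)$ holds with $q=1$, and Eq. (C4) proves (b).

Otherwise put $\tau=\tau_-$. Choose $\varphi$ annihilating $S+C_\tau$ but not $A_\tau$. Then

$$\Theta=\Lambda_\tau(\varphi,\cdot,\dots,\cdot)$$

is a nonzero $(l-1)$-linear form. For every $\psi$ annihilating $C_\tau$, we have $\Lambda_\tau(\varphi,\psi,\dots)=0$, because this value is $\varphi$ applied to a vector of $S$. Thus the support of $\Theta$ lies in $C_\tau$.

For $l\ge3$, Eq. (1) and the choice $\psi=\varphi$ give

$$\Theta(h,h,\dots)=\Lambda_\tau(\varphi,h,h,\dots)=\Lambda_\tau(\varphi,\varphi,h,\dots)=0.$$

So $\Theta$ is alternating; for $l=2$ this is automatic. A nonzero alternating $(l-1)$-linear form has support of dimension at least $l-1$. Consequently the support of $\Theta$ is all of $C_\tau$, and $\dim A_\tau=w$.

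By Eq. (2), the next label $x$ lies in $A_\tau$. By Eq. (C3), it lies in $C_\tau$. Thus $\varphi(x)=0$, and this rotation leaves $\Theta$ unchanged. It follows that $A_{\tau+1}$ contains the support of $\Theta$, and so contains $x$. The forms $\Lambda_\tau$ and $\Lambda_{\tau+1}$ differ by $x^{\otimes l}$ and both supports contain $x$, so $A_{\tau+1}=A_\tau$.

The same argument now repeats with the same $\varphi$, $\Theta$ and $C_\tau$. Every remaining label up to time $b$ lies in $C_\tau$, giving $\nu_1(\Lambda_b-\Lambda_\tau)\le K$. With Eq. (C1), we obtain $\nu_1(\Lambda_b-\Lambda_a)\le2K+1$. ∎

## Appendix D: Proof of Theorem 2 (Small distances)

We use two standard facts [16]. The dual of the Reed–Muller code $\mathrm{RM}(l,n)$ is $\mathrm{RM}(n-l-1,n)$, taken to be zero for $n\le l$. This dual is spanned by the indicator functions of the $(l+1)$-dimensional affine flats.

Suppose a nonempty set $Y$ of nonzero vectors in a space $W$ satisfies $\sum_{y\in Y}y^{\otimes l}=0$. After adding the origin if needed to make its size even, its indicator lies in this dual. If $\dim W\le l+1$, it follows that $\dim W=l+1$ and $Y=W\setminus\{0\}$.

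*Lower bounds.* Assume $w\le l+1$, and write $O=\langle z\rangle$. We maintain a set $Y_\tau\subseteq A_\tau\setminus\{0\}$ with $\Lambda_\tau=\sum_{y\in Y_\tau}y^{\otimes l}$. Such a set exists, by projecting the labels linearly onto $A_\tau$ and cancelling pairs.

Start with $Y_0=\varnothing$. At time $\tau$, toggle $x_\tau$ in $Y_{\tau-1}$ to obtain $Y\subseteq W=A_{\tau-1}+\langle x_\tau\rangle$. If $Y\subseteq A_\tau$, set $Y_\tau=Y$. Otherwise, the fact above forces $\dim W=l+1$ and $Y_\tau=(W\setminus\{0\})\setminus Y$. Call this event a *flip*. At a flip, $A_\tau$ is a proper subspace of $W$.

At the end, $Y_N=\{z\}$. If there is no flip, then $z$ is a label and $d=1$. This covers $w\le l$.

Otherwise consider the last flip, at time $\tau$. Choose a hyperplane $H$ of $W$ containing $A_\tau$, so that $Y\supseteq W\setminus H$. Each element of $Y$ is either a label or a survivor of the preceding flip. The survivors span at most $l$ dimensions, so they lie in a hyperplane $H'$ of $W$. Thus all points of $W\setminus(H\cup H')$ are labels.

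If $H=H'$, every vector of $H$ is a sum of two labels. If $H\ne H'$, the same holds for $V=H\cap H'$. In the latter case the coset $H\setminus V$ also contains a label:

- If it meets $Y$, a point of the intersection lies outside $H'$ and is a label.
- If it does not meet $Y$, all its $2^{l-1}\ge2$ points belong to $Y_\tau$. At most one survives to the end, so another is toggled later and is a label.

In every case $\operatorname{diam}H\le3$. Since $z$ is a label or belongs to $Y_\tau\subseteq H$, we conclude that $d\le3$.

*Upper bounds.* These are the doubling circuits with reuse [10–12]. Define lists $D_{a,r}(v)$ congruent to $[v]$ modulo $I^{a+1}$ as follows. Set $D_{a,0}(v)=[v]$. Let $D_{1,r}(v)$ be the alternating sum of the $2r+1$ edge labels of a path from $0$ to $v$ through new qubits. The congruence holds because $x\mapsto1-[x]$ is additive modulo $I^2$ and $2(1-[x])\in I^2$. For $a\ge2$ and $r\ge1$, set

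$$D_{a,r}(v)=D_{a,r-1}(v+e)+(1-[e])D_{a-1,r}(v),$$

with $e$ new and with separate check qubits in the two parts.

The distance is at least $2r+1$, by induction. Consider undetected faults with sum $v$. If those in the second part sum to $v$ or $v+e$, there are at least $2r+1$ of them. Otherwise the first part supplies $v+e$, using at least $2r-1$ faults. The second part then supplies $e$, using at least two.

The list $D_{1,r}$ has width two, or three if its output is active from the start. For $r=1$, run the second part first. Each level adds only $e$, so $D_{a,1}$ has width at most $a+1$.

For $r=2$, keep $v$ active throughout and run the first part first, preparing $v+e$ as its output qubit. This takes at most $a+2$ qubits. A CNOT then exposes $e$, and the second part takes at most $1+(a+1)$ qubits by induction. Taking $a=l$ gives the stated widths. ∎

## Appendix E: Proof of Theorem 3 (Total qubit count)

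*Lower bound.* Write $O=\langle z\rangle$, so $\sum_\tau x_\tau^{\otimes l}=z^{\otimes l}$. Take the multiset of labels together with $z$, adding the origin if needed to make its size even. By the facts in App. D, this multiset is, modulo two, a sum of $(l+1)$-dimensional flats $F$.

Work with formal power series in $t$ over the group algebra $\mathbb F_2[\mathbb F_2^n]$. Put

$$g_x=\frac{1+t[x]}{1+t},\qquad s=\frac{t}{1+t^2}.$$

Then $g_0=1$, $g_x^2=1$, and

$$g_xg_{x+e}=1+s([x]+t)(1+[e]).$$

Each flat splits into an even number of pairs with a common direction $e$. Since $(1+[e])^2=0$, we obtain $\prod_{x\in F}g_x=1+s\mathbf 1_F$, where $\mathbf 1_F=\sum_{x\in F}[x]$. Therefore

$$\prod_{\tau=1}^Ng_{x_\tau}=g_z\,\Gamma(s),\qquad \Gamma(s)=\prod_F(1+s\mathbf 1_F). \tag{E1}$$

Each $\mathbf 1_F$ lies in the $(l+1)$-th power of the augmentation ideal, whose $(n+1)$-th power is zero over $\mathbb F_2$. Hence $\Gamma$ has degree at most $M=\lfloor n/(l+1)\rfloor$ in $s$.

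Let $Q_0(s)$ and $Q_z(s)$ be the coefficients of $[0]$ and $[z]$ in $\Gamma$. Note that $Q_0(0)=1$. No set of fewer than $d$ labels sums to $z$, so the coefficient of $[z]$ in Eq. (E1) gives

$$Q_z+tQ_0=O(t^d).$$

Multiply by the power series $sQ_z+(s/t)Q_0$ and use $st+s/t=1$. Since $s$ has order one in $t$,

$$B(s):=sQ_z^2+Q_zQ_0+sQ_0^2=O(s^d).$$

The polynomial $B$ is nonzero. If $Q_z$ and $Q_0$ have different degrees, including the case $Q_z=0$, one outer term has strictly larger degree than the other two terms. If both have degree $\delta$, the coefficient of $s^{2\delta}$ is one, because the outer terms contain only odd powers. Thus $d\le\deg B\le2M+1$, which gives $n\ge(l+1)\lfloor d/2\rfloor$.

*Upper bound.* We use the repetition-code construction given for $l=3$ in Ref. [10]. Take $n=l(d-1)+1$, let $e_1,\dots,e_n$ be the unit vectors, and let $z$ be their sum. With $y_i=1-[e_i]$,

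$$[z]=\prod_{i=1}^n(1-y_i)\equiv\sum_{|J|\le l}(-1)^{|J|}\prod_{i\in J}y_i .$$

The right side involves only labels of Hamming weight at most $l$. At least $\lceil n/l\rceil=d$ of them are needed to sum to $z$. A final CNOT circuit places $z$ on the output qubit, and the other qubits are measured. ∎
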